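# A short proof of the Gobron–Saada attractiveness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobron and Saada characterized the attractive conservative particle systems of misanthrope type, with jumps of arbitrary size, by two families of inequalities on the rates. We write the jump size as a quantile function of the rates. The two families then say exactly that the resulting update map is increasing, one at the arrival site and the other at the departure site. This proves the criterion without computing any coupling rates. It also shows that the generator of every attractive system in this class is an integral of increasing maps. The Gobron–Saada coupling and their theorem on discrepancies follow in a few lines.

## 1. Introduction

### The theorem

Let $S=\mathbb Z^d$, let $X$ be any subset of $\mathbb Z$, and order $X^2$ and $\Omega=X^S$ coordinatewise. If $x\ne y$ and $(\eta(x),\eta(y))=p$, then $k\ge1$ particles jump from $x$ to $y$ at rate $\Gamma^k_p(y-x)$. The new configuration is $S^k_{x,y}\eta=\eta-k\mathbf 1_x+k\mathbf 1_y$, and jumps that would leave $\Omega$ have rate zero. The generator is

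$$
Lf(\eta)=\sum_{x\ne y}\sum_{k\ge1}\Gamma^k_{\eta(x),\eta(y)}(y-x)\,\bigl[f(S^k_{x,y}\eta)-f(\eta)\bigr].
\tag{1}
$$

The tail sums

$$
\Sigma^k_p(z)=\sum_{i>k}\Gamma^i_p(z),\qquad k\ge0,
$$

are assumed finite. The rates, the jump sizes and the range may all be unbounded.

As in [GS], we assume that the system is a well defined Markov process on a set $\Omega_0\subset\Omega$, and that its semigroup satisfies

$$
\lim_{t\downarrow0}\frac{T(t)f(\eta)-f(\eta)}{t}=Lf(\eta)<\infty
\qquad(\eta\in\Omega_0,\ f\text{ bounded and local}).
\tag{2}
$$

Also as in [GS], any two pairs of values at two given sites can be realized by configurations of $\Omega_0$ that agree elsewhere.

The system is *attractive* if $T(t)f$ is increasing on $\Omega_0$ for every $t\ge 0$ and every bounded continuous increasing $f$ on $\Omega$. Throughout, "increasing" means non-decreasing.

**Theorem 1** (Gobron–Saada [GS, §2.2]). *The system is attractive if and only if, for all $z\neq0$, all $p=(\alpha,\beta)\le q=(\gamma,\delta)$ in $X^2$ and all integers $j\ge0$,*

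$$
\Sigma_p^{\,j+\delta-\beta}(z)\le\Sigma_q^{\,j}(z),
\tag{A}
$$

$$
\Sigma_q^{\,j+\gamma-\alpha}(z)\le\Sigma_p^{\,j}(z).
\tag{B}
$$

### The meaning of "well defined"

Any proof of sufficiency must use that the process is determined by its rates. Formula (2) alone does not ensure this, as the example in §4 shows. We prove the theorem under each of the following two readings.

**(W1) The convention of [GS].** A coupling generator, that is, a generator on pairs whose two marginals are $L$, defines a coupling of two copies of the process. This coupling preserves the order if each of its transitions does.

**(W2) The usual construction.** For some finite sets $\Lambda_n\uparrow S$, we have $T_{\Lambda_n}(t)f(\eta)\to T(t)f(\eta)$ for all $t\ge 0$, $\eta\in\Omega_0$ and bounded local $f$. Here $T_\Lambda$ is the semigroup of the chain in which only jumps inside $\Lambda$ are allowed, assumed non-explosive. Non-explosion is automatic if $X$ is bounded above or below, since conservation then confines the chain to a finite set.

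We use (W1) only for the generator for which [GS] use it (Proposition 3), so our proof applies wherever theirs does. Under (W2) nothing is assumed about a coupled process.

### Previous proofs

For jumps of a single particle, the criterion is the classical misanthrope condition, and the basic coupling proves it [L, A, C].

For multiple jumps, the shortest proof we know is the original one [GS]. It defines rates for the simultaneous jumps of $k$ and $l$ particles in two copies by formulas with nested minima. It then derives four alternative expressions for these rates, verifies the marginals by telescoping, and checks case by case that the order-breaking rates vanish. The criterion and the coupling are used in this form in [FGS].

Two later papers treat more general dynamics, for $X\subset\mathbb N$, by longer arguments. Borrello [B] adds births and deaths and builds a coupling recursively. Gouet, López and Sanz [GLS] allow non-conservative jumps and build a coupling by solving network flow problems. In all these proofs, the main work is to construct joint rates for a given pair of configurations.

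### What is new

We work with maps acting on a single configuration. The new observation is Lemma 2: conditions (A) and (B) hold exactly when certain explicit maps are increasing. Its proof compares the lengths of two intervals, and it replaces the whole construction and verification of the coupling rates.

The conclusion is also stronger, since one family of increasing maps couples all initial configurations at once. For general Markov chains on partially ordered sets, the existence of such a representation, called *realizable monotonicity*, is strictly stronger than attractiveness [FM, DLM]. For the systems (1) the two are equivalent. Simultaneous couplings of this kind are an ingredient of the hydrodynamic theory in [BGRS].

The tools are classical: the quantile transform (see [FM] for its use in monotone couplings) and Harris's graphical construction [H]. For necessity, the easier direction, we give a condensed form of the argument in [GS], whose principle goes back to Massey [M]. No result of [GS] is used.

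## 2. Proof of Theorem 1

### The maps

Fix $x\neq y$ and drop the argument $y-x$. For $p\in X^2$ and $u>0$, put

$$
K_p(u)=\min\{k\ge0:\ \Sigma_p^k\le u\}.
$$

Since $\Sigma_p^k\downarrow0$ as $k\to\infty$, this is finite, and

$$
\{u>0:\ K_p(u)>k\}=(0,\Sigma_p^k),\qquad k\ge0.
\tag{3}
$$

So for $k\ge1$ the set $\{K_p=k\}$ is an interval of length $\Sigma_p^{k-1}-\Sigma_p^k=\Gamma_p^k$, and it is empty if $\Gamma^k_p=0$.

Let $\Phi_{x,y,u}$ be the map that moves $K_{\eta(x),\eta(y)}(u)$ particles from $x$ to $y$ in the configuration $\eta$. By the previous sentence, it maps $\Omega$ into $\Omega$, and

$$
Lf(\eta)=\sum_{x\neq y}\int_0^\infty\bigl[f(\Phi_{x,y,u}\eta)-f(\eta)\bigr]\,du .
\tag{4}
$$

**Lemma 2.** *Conditions (A) and (B) hold if and only if all the maps $\Phi_{x,y,u}$ are increasing.*

*Proof.* At the sites $(x,y)$, the map sends $p=(\alpha,\beta)$ to $(\alpha-K_p(u),\,\beta+K_p(u))$. It is therefore increasing if and only if, whenever $p=(\alpha,\beta)\le q=(\gamma,\delta)$,

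$$
K_p(u)\le K_q(u)+\delta-\beta
\qquad\text{and}\qquad
K_q(u)\le K_p(u)+\gamma-\alpha .
\tag{5}
$$

The first inequality holds for all $u$ if and only if

$$
\{K_p>j+\delta-\beta\}\subset\{K_q>j\}\quad\text{for all }j\ge0 .
$$

(For "if", take $j=K_q(u)$.) By (3), this inclusion is (A). In the same way, the second inequality holds for all $u$ if and only if $\{K_q>j+\gamma-\alpha\}\subset\{K_p>j\}$ for all $j\ge0$, which is (B). ∎

### Sufficiency

Assume (A) and (B), and apply the same map to both copies:

$$
\overline Lg(\xi,\zeta)=\sum_{x\neq y}\int_0^\infty\bigl[g(\Phi_{x,y,u}\xi,\Phi_{x,y,u}\zeta)-g(\xi,\zeta)\bigr]\,du .
\tag{6}
$$

Both marginals are $L$ by (4), and every transition preserves the order by Lemma 2. So (6) is an increasing Markovian coupling, and under (W1) sufficiency is proved.

Under (W2), we run this coupling in $\Lambda=\Lambda_n$. For the pairs $x\neq y$ in $\Lambda$, take independent Poisson processes of unit intensity on $(0,\infty)^2$. For each point $(t,u)$ of the process attached to $(x,y)$, apply $\Phi_{x,y,u}$ at time $t$. In state $\eta$, only points with $u<\Sigma^0_{\eta(x),\eta(y)}(y-x)$ have any effect. The path can thus be built one jump at a time, and by (4) it is the chain with semigroup $T_\Lambda$.

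Use the same points for two initial configurations $\xi\le\zeta$ in $\Omega_0$. Whenever either path jumps, both undergo the same increasing map, so they stay ordered. Hence $T_\Lambda(t)f(\xi)\le T_\Lambda(t)f(\zeta)$ for bounded increasing local $f$. Letting $n\to\infty$ gives $T(t)f(\xi)\le T(t)f(\zeta)$.

Finally, a bounded continuous increasing $f$ is a bounded pointwise limit of increasing local functions, obtained by freezing the coordinates outside $\Lambda_n$ at a fixed value. The inequality extends to $f$ by dominated convergence.

### Necessity

Assume that the system is attractive. Fix $x\neq y$, $p\le q$ and $j\ge0$. Take $\xi\le\zeta$ in $\Omega_0$ with values $p$ and $q$ at $(x,y)$, and equal elsewhere. For finite $F\subset S\setminus\{x,y\}$, let

$$
f(\eta)=\mathbf 1\{\eta(y)>\delta+j,\ \ \eta\ge\zeta\text{ on }F\}.
$$

This function is local and increasing, and it vanishes at $\xi$ and $\zeta$. Dividing $T(t)f(\xi)\le T(t)f(\zeta)$ by $t$ and using (2), we get $Lf(\xi)\le Lf(\zeta)$.

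A jump from $\xi$ or $\zeta$ makes $f$ equal to $1$ exactly when it brings enough particles to $y$ from a site outside $F$. Therefore

$$
\Sigma_p^{\,j+\delta-\beta}(y-x)\le Lf(\xi)\le Lf(\zeta)
=\Sigma_q^{\,j}(y-x)+\sum_{w\notin F\cup\{x,y\}}\Sigma^{\,j}_{\zeta(w),\delta}(y-w).
$$

The last series converges for $F=\varnothing$, by (2). It therefore tends to $0$ as $F\uparrow S\setminus\{x,y\}$, which proves (A).

The decreasing function $h(\eta)=\mathbf 1\{\eta(x)<\alpha-j,\ \eta\le\xi\text{ on }F\}$ gives in the same way

$$
\Sigma_q^{\,j+\gamma-\alpha}(y-x)\le Lh(\zeta)\le Lh(\xi)
=\Sigma_p^{\,j}(y-x)+\sum_{w\notin F\cup\{x,y\}}\Sigma^{\,j}_{\alpha,\xi(w)}(w-x),
$$

and (B) follows. This completes the proof of Theorem 1. ∎

## 3. The coupling and its discrepancies

This section is not needed for the proof above. It recovers the two results that accompany Theorem 1 in [GS]: the explicit coupling and the control of discrepancies.

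Fix $x\ne y$, and let $p=(\alpha,\beta)$ and $q=(\gamma,\delta)$ be the values of the two copies at $(x,y)$. They need no longer be ordered. Set $\Sigma_p^{-1}=\Sigma_q^{-1}=\infty$.

**Proposition 3.** *Under (6), for $(k,l)\ne(0,0)$, the two copies move $k$ and $l$ particles from $x$ to $y$ at rate*

$$
G^{k,l}_{p,q}=\Bigl[\min(\Sigma_p^{k-1},\Sigma_q^{l-1})-\max(\Sigma_p^k,\Sigma_q^l)\Bigr]^+ .
$$

*These are the coupling rates of [GS].*

*Proof.* The rate is the length of the intersection of the intervals $\{K_p=k\}$ and $\{K_q=l\}$, so the formula follows from (3).

The rate in [GS] is defined as $U\wedge V$ if $k,l\ge1$, as $U$ if $l=0$, and as $V$ if $k=0$, where

$$
U=\Gamma_p^k-\Gamma_p^k\wedge\bigl(\Sigma_q^l-\Sigma_p^k\wedge\Sigma_q^l\bigr),\qquad
V=\Gamma_q^l-\Gamma_q^l\wedge\bigl(\Sigma_p^k-\Sigma_p^k\wedge\Sigma_q^l\bigr).
$$

Let $M=\max(\Sigma_p^k,\Sigma_q^l)$. The two parentheses equal $M-\Sigma_p^k$ and $M-\Sigma_q^l$. Hence $U=[\Sigma_p^{k-1}-M]^+$ and $V=[\Sigma_q^{l-1}-M]^+$, which gives the same formula. ∎

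The "staircase" support of these rates, observed in [GS], expresses the fact that $K_p$ and $K_q$ are both non-increasing in $u$.

Put $a=\alpha-\gamma$ and $b=\delta-\beta$. The total discrepancy at the two sites is $D=|a|+|b|$, and $p,q$ are ordered exactly when $ab\le0$.

**Theorem 4** ([GS, §2.3]). *Assume (A) and (B). If $G^{k,l}_{p,q}>0$, then*

$$
-a^--b^-\le k-l\le a^++b^+ ,
\tag{7}
$$

*and the discrepancy $D'$ after the jump satisfies $D'\le D$. Equality holds if and only if $p,q$ are ordered or $k-l\in\{0,\,a+b\}$. The total positive and negative discrepancies each change by $(D'-D)/2$.*

*Proof.* Choose $u$ with $K_p(u)=k$ and $K_q(u)=l$. As in [GS] and in the Crandall–Tartar lemma [CT], we compare both pairs with a third one, here their coordinatewise maximum $r$. Applying (5) to $q\le r$ and then to $p\le r$ gives

$$
l\le K_r(u)+b^-\le k+a^-+b^- .
$$

Exchanging $p$ and $q$ gives the other half of (7).

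With $m=k-l$, (7) reads $|2m-a-b|\le|a|+|b|$. Hence

$$
D'=|a-m|+|b-m|=\max\bigl(|a-b|,\ |2m-a-b|\bigr)\le|a|+|b|=D .
$$

If $ab\le0$, the first entry of the maximum equals $D$. If $ab>0$, the first entry is less than $D$, and the second equals $D=|a+b|$ exactly when $m\in\{0,a+b\}$.

The last assertion holds because the positive and negative discrepancies have sum $D$, while their difference $a-b$ is conserved. ∎

## 4. Remarks

**Two examples.** For single-particle jumps, $K_p(u)=\mathbf 1\{u<\Gamma_p^1\}$, and (6) is the basic coupling.

For the stick process, $\Gamma^k_{\alpha,\beta}=c\,\mathbf 1\{k\le\alpha\}$ with $c>0$. Writing $n=\lfloor u/c\rfloor$, we get $K_{\alpha,\beta}(u)=(\alpha-n)^+$. The map is

$$
(\alpha,\beta)\mapsto\bigl(\alpha\wedge n,\ \beta+(\alpha-n)^+\bigr).
$$

It cuts the stick at height $n$ and moves the top piece, and it is visibly increasing.

**Scope of (W2).** For finite $X$ and summable rates, (W2) is part of the standard theory [L, Chapter I, §3]. The constructions for unbounded rates in [A, BRSS, FGS] proceed by finite-volume limits. Condition (W2) also holds for graphical constructions in which the value at a site at time $t$ almost surely depends on only finitely many bonds, as in [P]. Like [GS], we do not address the existence of the process for particular rates.

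**Formula (2) alone does not determine the process.** Let $X=\{0,1\}$ and let all rates be zero, so that (A) and (B) hold. Enumerate the rationals in $(0,1)$ as $(r_x)_{x\in S}$, and define distinct configurations

$$
\omega_s(x)=\mathbf 1\{r_x\le s\},\qquad 0\le s<1.
$$

Let $\omega_s$ move deterministically to $\omega_{(s+t)\bmod 1}$ in time $t$, and let all other configurations stay fixed. This is a Markov process on $\Omega$. From any initial state, each coordinate stays constant for a positive time, so (2) holds with $L=0$. Yet $\omega_0\le\omega_{1/2}$, and these two configurations are exchanged at time $1/2$, so the process is not attractive. The words "well defined" in [GS] must therefore carry a meaning such as (W1) or (W2).
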